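\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Many-body van der Waals forces on truncated-cone SPM tips:
error bounds for the Hamaker formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounds are derived for the non-retarded Lifshitz force between a tip and a
flat sample, to all orders in the dielectric contrast. For any tall tip without
overhang, the force is at least 0.95 times the value given by the Hamaker
formula, at all separations and temperatures and for dielectrics and metals
alike. For a truncated cone an explicit upper bound is also obtained. With a
front diameter of 1~$\mu$m and a gap of 5~nm, the exact force lies between
0.950 and 1.029 times the additive one.
\end{abstract}

\section{Introduction}

The Atomic Force Microscope \cite{afm} (AFM) has become a common tool for
measuring Hamaker constants \cite{argento,fronczak}. Such a measurement needs a
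tip of known shape and a force law for that shape. Agostino et al.\
\cite{agostino} produced metal coated tips with a flat circular front and, using
the method of Argento and French \cite{argento}, fitted the force curves by
pairwise summation. For a tip whose lower surface lies at height $h({\bf x})$
above the sample, this summation \cite{hamaker} gives the attraction
\begin{equation}
F_H=\frac{AG}{6\pi},\qquad G=\int\frac{d^2x}{h({\bf x})^3}.
\label{FH}
\end{equation}
When $A$ is the parallel-plate constant of the Lifshitz theory \cite{lifshitz},
Eq.~(\ref{FH}) is also the Derjaguin approximation \cite{derjaguin}.

Dispersion forces are not additive, and the error of Eq.~(\ref{FH}) has been
studied in several ways. Pairwise summation has been tested on slabs and
spheres \cite{bitbol}. Expansions in the dielectric contrast \cite{golestanian}
and in multiple scatterings \cite{emig} give the corrections as integrals to be
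evaluated for each shape. The derivative expansion \cite{fosco} requires gentle
slopes, so it does not apply to the rim of a flat tip. Edges and cones have been
treated for ideal boundaries \cite{gies,maghrebi}, and bounds are known for a
point dipole near a structured body \cite{venkataram}. The closest work is that
of Rom\'an-Vel\'azquez, Noguez, Sernelius and coworkers
\cite{noguez,sernelius}, who computed the non-retarded force on particular
bodies from a spectral representation. Ref.~\cite{sernelius} points out that the
Derjaguin approximation lacks an error estimate valid at all distances.

In the present work we give such an estimate for the exact non-retarded
attraction $F$. For every tall homogeneous tip without overhang we prove
\begin{equation}
F\geq\frac{8}{7\zeta(3)}\,F_H>0.9507\,F_H .
\label{main1}
\end{equation}
No smoothness or symmetry is required, so rough and tilted tips are included.
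For a truncated cone with front radius $a$, half-angle $\theta$ and gap $d$,
we also prove
\begin{equation}
F\leq F_H+\frac A6\left(\frac{C_1a}{d^2}+\frac{C_2}{d}\right),
\label{main2}
\end{equation}
where, with $t=\tan\theta$,
\begin{equation}
C_1=2.73+\frac{t+t^2}{4},\qquad
C_2=1.80+\frac{7t}{8}+\frac{t^2}{2}+\frac{t^3}{4}.
\label{C12}
\end{equation}
We know of no earlier bounds of this kind. Spectral representations
\cite{bergman} and bounds built from their moments \cite{hs,milton} are
standard in the theory of composites. The new ingredient is an exact formula
for the first moment, in which the effect of the relief of the tip is
manifestly positive. The work is purely analytical.

\section{Tip model}

We write ${\bf r}=({\bf x},z)$. The sample fills $z<0$, the gap is empty, and the
tip occupies
\[
B=\{h({\bf x})<z<H\},\qquad h\geq d>0 .
\]
This is what we mean by a tip without overhang. We assume that $h$ is
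measurable, that $B$ is bounded for each $H$, and that $G<\infty$. The value
$h=\infty$ is allowed. A tall tip is the limit $H\to\infty$; a bound for finite
$H$ is given as well.

The media are local and isotropic. At each Matsubara frequency $i\xi_n$, the
tip and the sample have permittivities $\epsilon\geq1$ and $\epsilon_s\geq1$.
We set
\[
\chi=\epsilon-1,\qquad \Delta=\frac{\epsilon-1}{\epsilon+1},\qquad
s=\frac{\epsilon_s-1}{\epsilon_s+1},\qquad w=s\Delta .
\]
We take $0<\Delta,s<1$. The endpoints, including the static response of a
metal, follow by passing to the limit in Eqs.~(\ref{lowH}) and (\ref{upf})
below. Let ${\cal A}[g]=\frac32k_BT\sum_n'g(i\xi_n)$, where the term $n=0$ has
half weight. The Lifshitz value of the Hamaker constant, assumed finite, is
\[
A={\cal A}[{\rm Li}_3(w)],\qquad {\rm Li}_3(w)=\sum_{j\geq1}\frac{w^j}{j^3}.
\]

The sample acts on the tip through the evanescent fields
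\[
{\bf u}_{\bf k}=\nabla\psi_{\bf k},\qquad
\psi_{\bf k}=\frac{e^{i{\bf k}\cdot{\bf x}-kz}}{\sqrt{2k}},\qquad
|{\bf u}_{\bf k}|^2=ke^{-2kz}.
\]
We abbreviate $\int d^2k/(2\pi)^2$ as $\int_k$. For two points we use
\[
\rho=|{\bf x}-{\bf x}'|,\quad Y=z-z',\quad Z=z+z',\quad
Q^2=\rho^2+Y^2,\quad R^2=\rho^2+Z^2 .
\]
The dipole interaction above the sample is $\Gamma=\Gamma_0-s\Gamma_I$, with
direct and image parts
\begin{equation}
\Gamma_0=\nabla\nabla'\frac1{4\pi Q},\qquad
\Gamma_I=\nabla\nabla'\frac1{4\pi R}
=\int_k{\bf u}_{\bf k}({\bf r})\,{\bf u}_{\bf k}({\bf r}')^\dagger .
\label{gamma}
\end{equation}
These operators act on square-integrable vector fields in $B$, with scalar
product $\langle\cdot,\cdot\rangle$. In Fourier space $\Gamma_0$ is the projector
$\hat{\bf q}\hat{\bf q}$. Let $\epsilon_b=1$ for $z>0$ and $\epsilon_b=\epsilon_s$
for $z<0$. The electrostatic variational principle reads
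\begin{equation}
\langle{\bf P},\Gamma{\bf P}\rangle=\max_\phi\left\{2\,{\rm Re}\langle{\bf P},
\nabla\phi\rangle-\int\epsilon_b|\nabla\phi|^2\right\},
\label{var0}
\end{equation}
and it shows that $0\leq\Gamma\leq1$.

Our starting point is the scattering formula for the free energy \cite{kk}. In the
non-retarded limit it is $k_BT\sum_n'{\rm Tr}\ln(1-s{\cal R})$, where
\[
{\cal R}_{{\bf kk}'}=\langle{\bf u}_{\bf k},(\chi^{-1}+\Gamma_0)^{-1}
{\bf u}_{{\bf k}'}\rangle .
\]
Raising the tip by $\delta$ multiplies ${\cal R}_{{\bf kk}'}$ by
$e^{-(k+k')\delta}$. The attraction is therefore $F=k_BT\sum_n'f$, with
$f=s\int_k2k\,[{\cal R}(1-s{\cal R})^{-1}]_{\bf kk}$. By the resolvent identity
and Eq.~(\ref{gamma}),
\begin{equation}
f=s\int_k2k\,E_{\bf k},\qquad
E_{\bf k}=\langle{\bf u}_{\bf k},(\chi^{-1}+\Gamma)^{-1}{\bf u}_{\bf k}\rangle .
\label{f}
\end{equation}
Since $\chi^{-1}+\Gamma$ is positive,
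\begin{equation}
E_{\bf k}=\max_{\bf P}\left\{2\,{\rm Re}\langle{\bf P},{\bf u}_{\bf k}\rangle
-\langle{\bf P},(\chi^{-1}+\Gamma){\bf P}\rangle\right\}.
\label{varP}
\end{equation}
Thus $f$ increases with $\chi$, with $s$ and with the region $B$, and the limits
mentioned above exist. Inserting Eq.~(\ref{var0}) in Eq.~(\ref{varP}) and
completing the square in ${\bf P}$, we find for every potential $\phi$
\begin{equation}
E_{\bf k}\leq\chi\int_B|{\bf u}_{\bf k}-\nabla\phi|^2+\int\epsilon_b|\nabla\phi|^2 .
\label{varphi}
\end{equation}

\section{Shape characterization}

In this section $h$ stands for $\min(h,H)$, so that the columns outside the tip
are empty. We define
\[
g(h)=\frac1{h^3}-\frac1{H^3},\qquad
g_1(h)=\frac1{h^3}-\frac{16}{(h+H)^3}+\frac1{H^3},
\]
and $G_H=\int g(h)\,d^2x$, $G'_H=\int g_1(h)\,d^2x$. Since $0\leq g_1\leq g$,
both integrals tend to $G$ as $H\to\infty$. Direct integration gives
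\[
m\equiv\int_k2k\,\langle{\bf u}_{\bf k},{\bf u}_{\bf k}\rangle
=\frac3{8\pi}\int_B\frac{d^3r}{z^4}=\frac{G_H}{8\pi}.
\]

The operator $N=1-2\Gamma$ is self-adjoint, with spectrum in $[-1,1]$, and
$\chi^{-1}+\Gamma=(1-\Delta N)/2\Delta$. We average its spectral measures in the
states ${\bf u}_{\bf k}$ with weight $2k/m$. This gives a probability measure
$\nu$, independent of $\Delta$, such that
\begin{equation}
f=\frac{wG_H}{4\pi}\int_{-1}^1\frac{d\nu(\lambda)}{1-\Delta\lambda}.
\label{spectral}
\end{equation}
The mean of $\nu$ is given exactly by
\begin{equation}
\bar\lambda=\frac{s\,G'_H}{8\,G_H}+\frac{8\pi}{G_H}
\int\!\!\int D\big(\rho;h({\bf x}),h({\bf x}')\big)\,d^2x\,d^2x' .
\label{mean}
\end{equation}
Here $D$ is symmetric in the two heights, and for $h\leq h'$
\begin{equation}
D(\rho;h,h')=\frac3{8\pi^2}\int_{2h}^{2h'}dZ\;Z\ell
\left[\frac1{L^3R^5}+\frac5{LR^7}-\frac{6s}{R^8}\right],
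\label{D}
\end{equation}
with $\ell=\min(Z-2h,\,2h'-Z)$ and $L^2=\rho^2+\ell^2$. Since $\ell<Z$, we have
$L<R$, and the bracket exceeds $6(1-s)/R^8$. Hence
\begin{equation}
D\geq0 .
\label{pos}
\end{equation}
Every pair of columns of unequal height therefore raises $\bar\lambda$.

To derive Eq.~(\ref{mean}) we must evaluate
$\Sigma=\int_k2k\,\langle{\bf u}_{\bf k},\Gamma{\bf u}_{\bf k}\rangle$, because
$\bar\lambda=1-2\Sigma/m$. We isolate the singularity of $\Gamma_0$ in the
vertical cylinder $\rho\leq\delta$. The part inside is a convolution with symbol
$M(\delta{\bf q})$. The function $M$ is bounded, being the sum of a spherically
truncated dipole symbol and the transform of an integrable kernel. At the origin
it tends to the depolarization tensor of a needle,
${\rm diag}(\frac12,\frac12,0)$ \cite{yaghjian}.

One half of $|{\bf u}_{\bf k}|^2$ is horizontal, so by dominated convergence
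this part contributes $m/4$ as $\delta\to0$. The kernel $\Gamma_I$ is bounded on
$B$ and contributes nothing inside the cylinder in this limit. Moreover,
$\int_k2k\,{\bf u}_{\bf k}{\bf u}_{\bf k}^\dagger=-2\partial_Z\Gamma_I$. Therefore
\begin{equation}
\Sigma=\frac m4+\lim_{\delta\to0}\int\!\!\int_{\rho>\delta}d^2x\,d^2x'
\int_{h({\bf x})}^H\!dz\int_{h({\bf x}')}^H\!dz'\,K ,
\label{Sigma}
\end{equation}
where
\[
K=-\partial_Z\left[2\,{\rm tr}(\Gamma_0\Gamma_I^T)
-s\,{\rm tr}(\Gamma_I\Gamma_I^T)\right]
\]
and the derivative is taken at fixed $\rho$ and $Y$.

Choose the first axis along ${\bf x}-{\bf x}'$. The matrix $4\pi Q^3\Gamma_0$ is
symmetric, with diagonal
\[
(1-3\rho^2/Q^2,\;1,\;3\rho^2/Q^2-2).
\]
The matrix $4\pi R^3\Gamma_I$ has diagonal
\[
(1-3\rho^2/R^2,\;1,\;2-3\rho^2/R^2),
\]
and its only other entries are the antisymmetric pair $\pm3\rho Z/R^2$. It
follows that $16\pi^2\,{\rm tr}(\Gamma_I\Gamma_I^T)=6/R^6$ and
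\[
16\pi^2\,{\rm tr}(\Gamma_0\Gamma_I^T)
=\frac{3\rho^2/Q^2+3\rho^2/R^2-2}{Q^3R^3}
=\partial_Y\left[\frac Y{Q^3R^3}+\frac{3Y}{QR^5}\right].
\]
So $K$ is a total derivative in $Y$:
\[
K=\frac{3Z}{8\pi^2}\,\partial_Y\left[Y\left(\frac1{Q^3R^5}+\frac5{QR^7}
-\frac{6s}{R^8}\right)\right].
\]
The square $h<z,z'<h'$ is the region $2h<Z<2h'$, $|Y|<\ell$, and
$dz\,dz'=\frac12dZ\,dY$. The integral of $K$ over this square is thus the
function $D$ of Eq.~(\ref{D}).

The kernel $K$ is symmetric in $z$ and $z'$. Also, the intervals $(h,H)$ and
$(h',H)$ differ by the single interval $(h,h')$; this is where the absence of
overhang is used. Consequently
\begin{equation}
2\int_h^H\!dz\int_{h'}^H\!dz'\,K=D(\rho;h,H)+D(\rho;h',H)-D(\rho;h,h').
\label{polar}
\end{equation}
The bracket in Eq.~(\ref{D}) equals $-\rho^{-1}\partial_\rho\Phi$, with
$\Phi=1/(LR^5)-s/R^6$. Hence
\begin{equation}
\int D(\rho;h,H)\,d^2\rho=\frac3{4\pi}\int_{2h}^{2H}
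\left(\frac1{Z^4}-\frac{s\ell}{Z^5}\right)dZ
=\frac{g(h)}{32\pi}-\frac{s\,g_1(h)}{128\pi}.
\label{intD}
\end{equation}
We insert Eqs.~(\ref{polar}) and (\ref{intD}) in Eq.~(\ref{Sigma}). The limit
$\delta\to0$ is taken term by term, by monotone convergence, and yields
\[
\Sigma=\frac m2-\frac{sG'_H}{128\pi}-\frac12\int\!\!\int D\,d^2x\,d^2x' .
\]
This proves Eq.~(\ref{mean}).

\section{Test geometries}

It is instructive to evaluate Eq.~(\ref{mean}) for a tall cylinder of radius
$a$. The double integral becomes $2\int D(\rho;d,\infty)S(\rho)\,d^2\rho$, where
$S\leq\min(\pi a^2,2a\rho)$ is the area of the front face left uncovered by a
copy shifted by $\rho$.

For $a\ll d$ we have $S\to\pi a^2$, and Eq.~(\ref{intD}) gives
$\bar\lambda\to\frac12$ for all $s$. This provides an independent check. A needle
has $\lambda=0$ for horizontal fields and $\lambda=1$ for vertical ones, and the
two carry equal weight.

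For $a\gg d$ we have $S\simeq2a\rho$. We integrate by parts using $\Phi$, and
substitute $\ell=\tau Z$ and $\rho=pZ$:
\[
\int_0^\infty\!\rho^2D\,d\rho=\frac3{32\pi^2d^2}\int_0^1\!d\tau\,\tau(1-\tau)
\int_0^\infty\!dp\left[\frac{(1+p^2)^{-5/2}}{\sqrt{p^2+\tau^2}}
-\frac s{(1+p^2)^3}\right].
\]
In the first term the $\tau$ integral equals
$\frac12\sqrt{1+p^2}-p+\frac12p^2\,{\rm arsinh}(1/p)$. The right-hand side is
then $(\pi/2-1-3\pi s/32)/(32\pi^2d^2)$, and
\begin{equation}
\bar\lambda=\frac s8+\left(1-\frac2\pi-\frac{3s}{16}\right)\frac da+o(d/a).
\label{edge}
\end{equation}
The first term reproduces the term $w^2/8$ of ${\rm Li}_3(w)$, as it must for
parallel plates. The second gives an attraction proportional to the length of
the rim, which pairwise summation misses entirely.

\section{Interaction forces}

The function $1/(1-\Delta\lambda)$ is convex on $[-1,1]$. Jensen's inequality
and the chord inequality, applied to Eq.~(\ref{spectral}), give
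\begin{equation}
\frac1{1-\Delta\bar\lambda}\leq\frac{4\pi f}{wG_H}\leq
\frac{1+\Delta\bar\lambda}{1-\Delta^2}.
\label{two}
\end{equation}
Both sides equal $1+\Delta\bar\lambda+O(\Delta^2)$, so Eq.~(\ref{mean}) is the
exact leading non-additive correction for an arbitrary profile. Using
Eq.~(\ref{pos}) we obtain, at every contrast,
\begin{equation}
f\geq\frac{G_H}{4\pi}\,\frac w{1-wG'_H/(8G_H)} .
\label{lowH}
\end{equation}
For a tall tip this becomes
\begin{equation}
F\geq\frac{G}{6\pi}\,{\cal A}[b(w)],\qquad b(w)=\frac w{1-w/8}.
\label{low}
\end{equation}
The series of $b$ and of ${\rm Li}_3$ share their first two terms, and
$j^{-3}\geq8^{1-j}$ for all $j$. On $[0,1]$ we therefore have
\begin{equation}
0\leq{\rm Li}_3(w)-b(w)\leq\left[\zeta(3)-\frac87\right]w^3
\leq\left[\frac{7\zeta(3)}8-1\right]b(w).
\label{Li}
\end{equation}
The last step uses $w^2(1-w/8)\leq7/8$. Eqs.~(\ref{low}) and (\ref{Li}) prove
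Eq.~(\ref{main1}). If $w\leq1/3$ at all frequencies, the middle expression in
Eq.~(\ref{Li}) improves the constant to 0.993.

A weaker bound holds for any bounded body, even one with overhangs or with a
core and a coating of different materials. In Eq.~(\ref{varP}) take
${\bf P}=2\Delta({\bf r}){\bf u}_{\bf k}$. This field is a scalar function times
the fixed vector ${\bf e}=(i{\bf k},-k)$. For every real unit vector $\hat{\bf q}$,
\[
|\hat{\bf q}\cdot{\bf e}|^2=(\hat{\bf q}_\parallel\cdot{\bf k})^2+\hat q_z^2k^2
\leq\frac12|{\bf e}|^2 .
\]
Hence $\langle{\bf P},\Gamma{\bf P}\rangle\leq\langle{\bf P},\Gamma_0{\bf P}\rangle
\leq\frac12\langle{\bf P},{\bf P}\rangle$, and
$E_{\bf k}\geq\int_B2\Delta|{\bf u}_{\bf k}|^2$. It follows that
\begin{equation}
F\geq\frac1{2\pi}\int_B\frac{{\cal A}[s\Delta({\bf r})]}{z^4}\,d^3r .
\label{any}
\end{equation}
For a homogeneous body this is at least $1/\zeta(3)>0.83$ times the Hamaker sum.

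We now turn to the upper bound. The one in Eq.~(\ref{two}) diverges for a metal,
so we use the shape of the truncated cone. Its radius at height $z\geq d$ is
$c(z)=a+t(z-d)$, and
\begin{equation}
F_H=\frac A6\left(\frac{a^2}{d^3}+\frac{at}{d^2}+\frac{t^2}d\right).
\label{FHcone}
\end{equation}
Put $y=se^{-2kd}$ and $\kappa=\Delta(1-y)/(1-\Delta y)$, so that
$\kappa\leq\Delta$. Our trial potential is built from the one induced in the
parallel-plate geometry,
\[
\phi_{\bf k}=\kappa\,\psi_{\bf k}({\bf x},d)\times\left\{
\begin{array}{ll}
e^{-k(z-d)}, & z\geq d,\\
(e^{kz}-se^{-kz})/(e^{kd}-se^{-kd}),\quad & 0\leq z\leq d,\\
(1-s)e^{kz}/(e^{kd}-se^{-kd}), & z\leq0 .
\end{array}\right.
\]
It satisfies $\nabla\cdot(\epsilon_b\nabla\phi_{\bf k})=0$ except on the plane
$z=d$, where $\partial_z\phi_{\bf k}$ drops by $2k\phi_{\bf k}/(1-y)$.

We cut it off with a function $\eta$. For $z\geq d$ let $\eta=1$ inside the cone,
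and $\eta=e^{-v}$ outside, with $v=(|{\bf x}|-c(z))/z$. For $z<d$ let
$\eta({\bf x},z)=\eta({\bf x},d)$. We insert $\phi=\eta\phi_{\bf k}$ in
Eq.~(\ref{varphi}) and use the standard localization identity
\[
|\nabla(\eta\phi_{\bf k})|^2=|\nabla\eta|^2|\phi_{\bf k}|^2
+{\rm Re}\,\nabla\phi_{\bf k}^*\cdot\nabla(\eta^2\phi_{\bf k}).
\]
An integration by parts gives, for every $H$,
\begin{equation}
E_{\bf k}\leq\frac{2\Delta(1-\Delta)}{(1-\Delta y)^2}\int_{\rm cone}
|{\bf u}_{\bf k}|^2+\frac{\kappa^2e^{-2kd}}{1-y}\int_{z=d}\eta^2\,d^2x
+\int\epsilon_b|\nabla\eta|^2|\phi_{\bf k}|^2 .
\label{trial}
\end{equation}
According to Eq.~(\ref{f}), we must apply $(s/\pi)\int_0^\infty k^2dk$ to this
expression. There are five contributions.

{\it Front face.} Over $|{\bf x}|<a$, the first two terms add up to
$\pi a^2\Delta e^{-2kd}/(1-\Delta y)$. They contribute ${\rm Li}_3(w)\,a^2/4d^3$.

{\it Flank.} Over $|{\bf x}|>a$ we expand the first term in powers of
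$\Delta y$. It contributes
\begin{eqnarray*}
\frac{1-\Delta}{4\pi}\sum_{j\geq1}jw^j\int_{|{\bf x}|>a}
\frac{d^2x}{[h+(j-1)d]^3}
&=&\frac{1-\Delta}4\sum_{j\geq1}w^j\left(\frac{at}{jd^2}+\frac{t^2}d\right)\\
&\leq&\frac w4\left(\frac{at}{d^2}+\frac{t^2}d\right),
\end{eqnarray*}
because $w\leq\Delta$. The face and the flank together give at most
${\rm Li}_3(w)G/4\pi$, which is the Hamaker value.

{\it Plane $z=d$ outside the face.} Here $\int\eta^2d^2x=S_0\equiv\pi d(a+d/2)$.
With $\kappa\leq\Delta$ and $y\leq e^{-2kd}$, the second term contributes at most
$s\Delta^2\zeta(3)S_0/4\pi d^3$.

{\it Region $z<d$.} Here $\int|\nabla\eta|^2d^2x=S_0/d^2$, and
\[
\int_{-\infty}^d\epsilon_b|\phi_{\bf k}|^2dz
=\frac{\kappa^2e^{-2kd}}{4k^2}\,\frac{1-y^2-4kdy}{(1-y)^2}.
\]
Expanding in powers of $y$, we find
\[
\int_0^\infty e^{-2kd}\,\frac{1-y^2-4kdy}{(1-y)^2}\,dk
=\frac1{2d}\left[1+2\sum_{j\geq1}\frac{s^j}{(j+1)^2}\right]
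\leq\frac{2\zeta(2)-1}{2d}.
\]
The contribution is at most $s\Delta^2[2\zeta(2)-1]S_0/8\pi d^3$.

{\it Region $z>d$.} Here $\int_k2k|\phi_{\bf k}|^2\leq\Delta^2/8\pi z^2$. Outside
the cone, $|\nabla\eta|^2=e^{-2v}[1+(t+v)^2]/z^2$, so that
\[
\int|\nabla\eta|^2d^2x=2\pi\left[\frac{c(z)}zU+V\right],\qquad
U=\frac34+\frac t2+\frac{t^2}2,\qquad V=\frac58+\frac t2+\frac{t^2}4 .
\]
After integration over $z$, the contribution is at most
$\frac14s\Delta^2[Ua/2d^2+(Ut/2+V)/d]$.

Let $\gamma=\zeta(3)+\zeta(2)-\frac12<2.347$. The five terms sum to
\begin{equation}
f\leq\frac{{\rm Li}_3(w)\,G}{4\pi}+\frac{s\Delta^2}4\left[
\left(\gamma+\frac U2\right)\frac a{d^2}
+\left(\frac\gamma2+\frac{Ut}2+V\right)\frac1d\right].
\label{upf}
\end{equation}
The two coefficients in parentheses are bounded by $C_1$ and $C_2$ of
Eq.~(\ref{C12}). Summing over frequencies proves Eq.~(\ref{main2}). In fact the
factor $A$ in its last term may be replaced by the smaller constant
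${\cal A}[s\Delta^2]$.

Combining the two bounds, a tall truncated cone obeys
\begin{equation}
0.9507<\frac F{F_H}\leq1+\frac{C_1ad+C_2d^2}{a^2+atd+t^2d^2}
\label{final}
\end{equation}
for all materials and temperatures. For the widest tips of
Ref.~\cite{agostino}, $a=500$~nm. With $d=5$~nm and $\theta\leq14^\circ$, the
right-hand side is below 1.029. Slender tips behave differently. For a needle,
Eq.~(\ref{two}) with $\bar\lambda=\frac12$ shows that $f$ is at least
$w/[(1-\Delta/2){\rm Li}_3(w)]$ times its Hamaker value. This factor tends to
$2/\zeta(3)\simeq1.66$ as $\Delta,s\to1$.

Finally, we consider the fit of Ref.~\cite{agostino}, which gave
$111.3\pm19.4$~zJ for silver. That fit retains only the contributions of the
flat face and of the spherical crown to $G$, and the omitted part is positive.
If the tip is homogeneous, tall and free of overhang, Eq.~(\ref{main1}) shows
that the Lifshitz constant can exceed the fitted one by at most 5.2\%. The
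resulting ceiling is $117\pm20$~zJ. Calculated constants for noble metals are
usually a few hundred zJ \cite{israelachvili}. The difference cannot be due to
non-additivity in the non-retarded theory. It must have other causes, such as
retardation, roughness or the porosity of the coating.

\section{Conclusions}

We have bounded the error of the additive force law for SPM tips within the
non-retarded Lifshitz theory. For any tall tip without overhang, many-body
effects reduce the force by less than 5\% from the Hamaker value. For a
truncated cone they increase it at most by a relative amount of order $d/a$,
with explicit constants. A wide flat front therefore makes the usual fit
accurate to a few percent, whereas a needle does not.

Eq.~(\ref{final}) places the best possible constant in Eq.~(\ref{main1}) between
0.9507 and 1; we have not determined whether it equals 1. Retardation, liquid
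media and capillary forces lie outside the present analysis.

\begin{references}
\bibitem{afm} G. Binnig, C. F. Quate and Ch. Gerber, Phys. Rev. Lett. {\bf 56},
930 (1986).
\bibitem{argento} C. Argento and R. H. French, J. Appl. Phys. {\bf 80}, 6081
(1996).
\bibitem{fronczak} S. G. Fronczak et al., Langmuir {\bf 33}, 714 (2017).
\bibitem{agostino} R. G. Agostino, M. P. De Santo, G. Liberti, R. Le Pera,
M. Giocondo, V. Massaro and R. Barberi, arXiv:cond-mat/9902136.
\bibitem{hamaker} H. C. Hamaker, Physica {\bf 4}, 1058 (1937).
\bibitem{lifshitz} E. M. Lifshitz, Sov. Phys. JETP {\bf 2}, 73 (1956).
\bibitem{derjaguin} B. V. Derjaguin, Kolloid Z. {\bf 69}, 155 (1934).
\bibitem{bitbol} A.-F. Bitbol, A. Canaguier-Durand, A. Lambrecht and
S. Reynaud, arXiv:1210.8287.
\bibitem{golestanian} R. Golestanian, Phys. Rev. Lett. {\bf 95}, 230601 (2005).
\bibitem{emig} T. Emig and G. Bimonte, arXiv:2211.05042.
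\bibitem{fosco} C. D. Fosco, F. C. Lombardo and F. D. Mazzitelli,
arXiv:1109.2123; G. Bimonte, T. Emig, R. L. Jaffe and M. Kardar,
arXiv:1110.1082.
\bibitem{gies} H. Gies and K. Klingm\"uller, Phys. Rev. Lett. {\bf 97}, 220405
(2006).
\bibitem{maghrebi} M. F. Maghrebi, S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe
and M. Kardar, arXiv:1010.3223.
\bibitem{venkataram} P. S. Venkataram, S. Molesky, P. Chao and
A. W. Rodriguez, arXiv:1911.10295.
\bibitem{noguez} C. E. Rom\'an-Vel\'azquez, C. Noguez, C. Villarreal and
R. Esquivel-Sirvent, arXiv:quant-ph/0303172; C. E. Rom\'an-Vel\'azquez and
B. E. Sernelius, arXiv:0710.4647.
\bibitem{sernelius} B. E. Sernelius and C. E. Rom\'an-Vel\'azquez,
arXiv:0807.1626.
\bibitem{bergman} R. Fuchs, Phys. Rev. B {\bf 11}, 1732 (1975); D. J. Bergman,
Phys. Rep. {\bf 43}, 377 (1978).
\bibitem{hs} Z. Hashin and S. Shtrikman, J. Appl. Phys. {\bf 33}, 3125 (1962).
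\bibitem{milton} G. W. Milton, {\it The Theory of Composites} (Cambridge
University Press, 2002).
\bibitem{kk} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97}, 160401 (2006);
S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe and M. Kardar, Phys. Rev. D
{\bf 80}, 085021 (2009).
\bibitem{yaghjian} A. D. Yaghjian, Proc. IEEE {\bf 68}, 248 (1980).
\bibitem{israelachvili} J. N. Israelachvili, {\it Intermolecular and Surface
Forces}, 3rd ed. (Academic Press, 2011), Chap.~13.
\end{references}
\end{document}
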